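\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\llya}{\underline{\lambda}}
\newcommand{\ulya}{\overline{\lambda}}

\title[A short proof of the existence of the Lyapunov exponent]
{A short proof of the existence of the Lyapunov exponent for $S$-unimodal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37A05, 37D25, 37E05}
\keywords{Lyapunov exponents, unimodal maps, slow recurrence}

\begin{document}

\begin{abstract}
We give a short proof of Arima's theorem that the Lyapunov exponent of an
$S$-unimodal map with a non-flat critical point exists and is constant Lebesgue
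almost everywhere. The main step is to show that the lower Lyapunov exponent is
non-negative at almost every point that is not attracted to a strictly stable
periodic orbit. Our proof of this step is self-contained. It rests on the mean
value theorem, the contraction principle and the Borel--Cantelli lemma, and it
uses neither the Schwarzian derivative nor any Koebe principle.
\end{abstract}

\maketitle

\section{Introduction}

The Lyapunov exponent of an orbit is defined by a limit, and this limit may fail
to exist. In dimension two it can fail on a set of positive Lebesgue measure
\cite{KLNS}. Arima \cite{Arima} recently proved that this never happens for
$S$-unimodal maps with a non-flat critical point, although the Birkhoff averages
of such a map may diverge almost everywhere \cite{HK}. The purpose of this paper
is to give a short proof of that theorem.

We work in the setting of \cite{Arima}. Let $T:[0,1]\to[0,1]$ be a $C^1$ map
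whose derivative vanishes at exactly one point $c\in(0,1)$. We call $T$
\emph{$S$-unimodal} if it is $C^3$ on $[0,1]\setminus\{c\}$, if $T(0)=T(1)=0$ and
$T'(0)>1$, and if its Schwarzian derivative $T'''/T'-\frac32(T''/T')^2$ is
negative on $(0,1)\setminus\{c\}$. The critical point is \emph{non-flat} if
\[
T(x)=T(c)-|\phi(x-c)|^l
\]
near $c$, for some real $l>1$ and some $C^3$ diffeomorphism $\phi$ of
$\mathbb R$ fixing $0$. Put
\[
\llya(x):=\liminf_{n\to\infty}\frac1n\log|(T^n)'(x)|,\qquad
\ulya(x):=\limsup_{n\to\infty}\frac1n\log|(T^n)'(x)|,
\]
and write $\lambda(x)$ for their common value when they agree. The orbit of a
point $p$ of period $q$ is \emph{strictly stable} if $|(T^q)'(p)|<1$. The
\emph{basin} of a periodic orbit is the set of points having that orbit as their
$\omega$-limit set. Almost everywhere refers to the Lebesgue measure $\Leb$
unless another measure is named.

\begin{thm}[{Arima \cite[Theorem 1.1]{Arima}}]\label{thm main}
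Let $T$ be an $S$-unimodal map with a non-flat critical point. There is
$\lambda_T\in\mathbb R\cup\{-\infty\}$ such that $\lambda(x)$ exists and equals
$\lambda_T$ for almost every $x\in[0,1]$. Moreover:
\begin{itemize}
\item[(1)] $\lambda_T>0$ if and only if $T$ preserves an absolutely continuous
probability measure of positive entropy;
\item[(2)] $\lambda_T<0$ if and only if $T$ has a strictly stable periodic orbit.
\end{itemize}
\end{thm}

The corresponding statement for $\ulya$ is a theorem of Keller \cite{Keller}
from 1990. The difficulty in Theorem \ref{thm main} is therefore to bound
$\llya$ from below. We prove that
\begin{equation}\label{eq goal}
\begin{gathered}
\text{$\llya(x)\ge0$ for almost every $x$ outside}\\
\text{the basins of strictly stable periodic orbits}
\end{gathered}
\end{equation}
(Proposition \ref{prop nonnegative}).

Arima obtains this bound, for maps without periodic attractors, in two steps. The
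same two steps appear in the work of Levin, Przytycki and Shen \cite{LPS} on
unicritical polynomials. The first is to show that typical orbits approach $c$ at
most subexponentially fast. In \cite{Arima} this is done by estimating the
measure of $T^{-n}((c-e^{-\alpha n},c+e^{-\alpha n}))$. The components of this
set may be folded several times by $T^n$, and their control requires two lemmas
of Przytycki \cite{Prz}, two Koebe principles and an induction over the folds.
The second step turns slow recurrence into a bound on derivatives, by means of
estimates of Keller \cite{Keller} and of Nowicki and Sands \cite{NS}.

We keep the two steps but need none of these tools. The whole argument concerns
the sequence
\[
w_n=\frac{|(T^n)'(x)|}{|T^n(x)-c|}.
\]
Our only measure estimate says that, typically, $w_n$ is eventually at most $n^2$
times the sum of the earlier terms (Lemma \ref{lemma measure}). It involves only
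intervals on which $T^n$ is monotone, so no folds occur. Our only dynamical input
is an inequality which must hold unless the orbit falls into a sink (Lemma
\ref{lemma closing}). We then consider the first time $\sigma<n$ at which
$w_\sigma$ is much larger than $w_{\sigma+1}+\dots+w_{n-1}$. This one time yields
both the slow recurrence and the bound on derivatives.

Several ingredients come from earlier work. The sum of the $w_j$ and the
distortion bound of Lemma \ref{lemma distortion} go back to Benedicks and
Carleson \cite{BC} and Tsujii \cite{Tsujii}; see also \cite[Section 2]{Shen}.
Lemma \ref{lemma measure} is a phase space analogue of the estimates with which
Benedicks, Carleson and Tsujii exclude parameters. The closest precedent for
Lemmas \ref{lemma closing}, \ref{lemma sparse} and \ref{lemma dominant}(b) is
the telescope argument for holomorphic maps in \cite[Lemmas 2.1--2.3]{LPS},
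developed further by Weinstein \cite{Weinstein}. There, too, the absence of sinks
limits the loss at each step, and costly steps are counted by non-periodicity
near the critical value and by the pigeonhole principle away from it. What we add
is an elementary real form of this argument, arranged so that together with Lemma
\ref{lemma measure} it also proves slow recurrence.

The paper is organized as follows. Section \ref{sec distortion} contains the
distortion estimate and its two consequences, and Section \ref{sec slow}
establishes slow recurrence. Section \ref{sec known} states the two classical
theorems that we quote. They are also used in \cite{Arima}, and they play no part
in the proof of \eqref{eq goal}. In Section \ref{sec proof} we prove
\eqref{eq goal} and Theorem \ref{thm main}.

\section{Distortion estimates for $S$-unimodal maps}\label{sec distortion}

From now on $T$ is an $S$-unimodal map with a non-flat critical point. By the
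formula for $T$ near $c$ and by compactness, there is $L\ge1$ such that for all
$y\in[0,1]\setminus\{c\}$,
\begin{equation}\label{eq nonflat}
L^{-1}|y-c|^{l-1}\le|T'(y)|\le L|y-c|^{l-1},\qquad
\left|\frac{T''(y)}{T'(y)}\right|\le\frac{L}{|y-c|}.
\end{equation}
We fix the constants
\[
\theta:=\frac1{8L},\qquad \kappa:=\frac{\theta}{4\cdot5^{l-1}L^2}<1 .
\]
Let $Z:=\bigcup_{m,n\ge0}T^{-m}(\{T^n(c)\})$. This set is countable and
$T^{-1}(Z)=Z$. Let $\mathcal B$ be the union of the basins of all strictly stable
periodic orbits, and put
\[
X:=[0,1]\setminus(Z\cup\mathcal B).
\]
For $x\in[0,1]\setminus Z$ we write
\[
x_j:=T^j(x),\qquad d_j:=|x_j-c|\in(0,1),\qquad D_j:=|(T^j)'(x)|,\qquad
w_j:=\frac{D_j}{d_j},
\]
and
\[
A_n:=\sum_{0\le j<n}w_j,\qquad A(s,t):=\sum_{s<j<t}w_j .
\]
Empty sums are $0$. We display the base point, as in $A_n(x)$, only when
necessary. The length of an interval $I$ is $|I|$.

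\begin{lemma}\label{lemma distortion}
Let $x\notin Z$ and $n\ge0$, and let $I\subset[0,1]$ be an interval containing
$x$ with $|I|A_n\le\theta$. Then $D_n/2\le|(T^n)'(y)|\le2D_n$ for all $y\in I$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. For $j<n$ the induction
hypothesis gives $|T^j(I)|\le2D_j|I|=2w_j|I|d_j\le d_j/2$. Hence $T^j(I)$ is at
distance at least $d_j/2$ from $c$, and $|T''/T'|\le2L/d_j$ on it. Therefore
\[
\left|\log\frac{|(T^n)'(y)|}{D_n}\right|
\le\sum_{j<n}\frac{2L}{d_j}|T^j(I)|\le4L|I|A_n\le\frac12<\log2 .\qedhere
\]
\end{proof}

The next lemma is the only measure estimate in the proof of \eqref{eq goal}.

\begin{lemma}\label{lemma measure}
For almost every $x$ we have $w_n\le n^2A_n$ for all sufficiently large $n$.
\end{lemma}

\begin{proof}
Let $n^2\ge4/\theta$ and $E_n:=\{x\notin Z:w_n(x)>n^2A_n(x)\}$. The zeros of
$(T^n)'$ cut $[0,1]$ into finitely many closed intervals on which $T^n$ is
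monotone. Let $J$ be one of them, and take $x,y\in E_n\cap J$, labelled so that
$d_n(y)\le d_n(x)$. All quantities below have base point $x$. Since $(T^n)'$
vanishes at an endpoint of $J$, Lemma \ref{lemma distortion} implies
$|J|A_n>\theta$.

Let $I$ be the interval that starts at $x$, points towards $y$, and has length
$\min\{|x-y|,\theta/A_n\}$. By Lemma \ref{lemma distortion} and monotonicity,
\[
\tfrac12D_n|I|\le|T^n(I)|\le|T^n(x)-T^n(y)|\le2d_n .
\]
Thus $|I|\le4/w_n<4/(n^2A_n)\le\theta/A_n$. It follows that
\[
|x-y|=|I|<\frac{4}{n^2A_n}<\frac{4|J|}{\theta n^2}.
\]
So $E_n\cap J$ has diameter at most $4|J|/(\theta n^2)$. Summing over $J$ gives
$\Leb(E_n)\le4/(\theta n^2)$, and the Borel--Cantelli lemma applies.
\end{proof}

The following closing lemma says that a close return with a small derivative
creates a sink.

\begin{lemma}\label{lemma closing}
Let $x\in X$ and $0\le s<t$, and put $\rho:=\max\{d_s,d_t\}$. Then
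\begin{equation}\label{eq closing}
D_t+|x_t-x_s|\,A(s,t)\ge\kappa\left(\frac{d_s}{\rho}\right)^{l-1}D_s .
\end{equation}
\end{lemma}

\begin{proof}
Put $r:=|x_t-x_s|\le2\rho$ and $U:=[x_s-2r,x_s+2r]\cap[0,1]$. Every point of $U$
is within $5\rho$ of $c$, so $|T'|\le b:=L(5\rho)^{l-1}$ on $U$. Suppose that
\eqref{eq closing} fails. Since $d_s^{l-1}D_s\le LD_{s+1}$, the choice of
$\kappa$ gives
\begin{equation}\label{eq closing fails}
4b\bigl(D_t+rA(s,t)\bigr)\le\theta D_{s+1}.
\end{equation}
The interval $T(U)$ contains $x_{s+1}$ and has length at most $4br$, and
$A_{t-s-1}(x_{s+1})=A(s,t)/D_{s+1}$. By \eqref{eq closing fails}, Lemma
\ref{lemma distortion} applies to $T^{t-s-1}$ on $T(U)$. Using
\eqref{eq closing fails} again, we get
\[
|(T^{t-s})'|\le b\cdot\frac{2D_t}{D_{s+1}}\le\frac12\quad\text{on }U.
\]
Hence $T^{t-s}(U)$ lies within $r$ of $x_t$, and so $T^{t-s}(U)\subset U$. By the
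contraction principle, $x_s$ is attracted to a strictly stable periodic orbit.
This contradicts $x\in X$.
\end{proof}

\section{Slowly recurrent condition}\label{sec slow}

The aim of this section is to verify the following condition for almost every
point of $X$.

\begin{definition}
A point $x\notin Z$ is \emph{slowly recurrent} if
$\inf_{n\ge0}e^{\alpha n}d_n>0$ for every $\alpha>0$.
\end{definition}

Fix $x\in X$. Terms written $o(n)$ may depend on $x$. Given $n\ge1$, we compare
each $w_s$ with the sum of the terms that follow it before time $n$:
\[
q_s=q_s(n):=\frac{w_s}{A(s,n)}\quad(0\le s\le n-2),\qquad q_{n-1}:=\infty .
\]
Note that $A(-1,n)=A_n$, that $A(n-2,n)=w_{n-1}$, and that
\begin{equation}\label{eq telescope}
A(s-1,n)=(1+q_s)A(s,n)\qquad(0\le s\le n-2).
\end{equation}
We first show that most of the $q_s$ are small.

\begin{lemma}\label{lemma sparse}
For every $\eta>0$ we have $\#\{0\le s<n:q_s(n)\ge\eta\}=o(n)$.
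\end{lemma}

\begin{proof}
Let $N\in\mathbb N$. There is $\delta>0$ such that any two distinct times $j$
with $d_j<\delta$ differ by at least $N$. If $c$ is not periodic, this follows
from continuity. If $c$ is periodic, then $\mathcal B$ contains a neighborhood of
$c$, which the orbit of $x$ never enters. Thus at most $n/N+1$ times $s<n$
satisfy $d_s<\delta$. As $N$ is arbitrary, it suffices to bound the cardinality
of
\[
H:=\{0\le s<n:q_s\ge\eta,\ d_s\ge\delta\}
\]
independently of $n$.

Put $\zeta:=\kappa\eta\delta^l/2$. Choose $k\in\mathbb N$ with
$(1+\eta)^{-k}<\zeta$, and cover $[0,1]$ by $m$ intervals of length $\zeta$.
Suppose that $\#H>m(k+1)$. Then one of these intervals contains $x_j$ for at
least $k+2$ times $j\in H$. Let $s$ and $t$ be the first and the last of these
times. We have $|x_t-x_s|\le\zeta$, and \eqref{eq telescope} gives
\[
D_t\le w_t\le A(t-1,n)\le(1+\eta)^{-k}A(s,n)<\zeta A(s,n).
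\]
So the left side of \eqref{eq closing} is less than $2\zeta A(s,n)$. Its right
side is at least $\kappa d_s^lw_s\ge\kappa\delta^l\eta A(s,n)=2\zeta A(s,n)$.
This contradiction shows that $\#H\le m(k+1)$.
\end{proof}

Put $Q:=16/\kappa^2$, and call a time $s<n$ \emph{dominant} if $q_s(n)\ge Q$. The
time $n-1$ is always dominant. Let $\sigma=\sigma(n)$ be the first dominant time.
In particular,
\begin{equation}\label{eq dominant}
A(\sigma,n)\le w_\sigma/Q .
\end{equation}

\begin{lemma}\label{lemma dominant}
As $n\to\infty$ we have
\[
\text{(a)}\quad A_n\le e^{o(n)}w_{\sigma},\qquad\qquad
\text{(b)}\quad D_{n-1}\ge e^{-o(n)}d_{\sigma}^{\,2l}.
\]
\end{lemma}

\begin{proof}
Let $P_n$ be the product of the factors $1+q_s$ over all non-dominant times
$s<n$. For every $\eta>0$,
\[
0\le\log P_n\le\eta n+\#\{s<n:q_s\ge\eta\}\log(1+Q).
\]
Hence $P_n=e^{o(n)}$ by Lemma \ref{lemma sparse}. By \eqref{eq telescope} and
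\eqref{eq dominant},
\[
A_n\le P_nA(\sigma-1,n)\le2P_nw_\sigma,
\]
which proves (a).

For (b), let $s<t$ be consecutive dominant times and $\rho:=\max\{d_s,d_t\}$.
Since $D_t\le\rho w_t$ and $|x_t-x_s|\le2\rho$, the left side of
\eqref{eq closing} is at most $2\rho A(s,n)$. As $D_s=d_sw_s$, we obtain
\[
q_s\le\frac2\kappa\left(\frac{\rho}{d_s}\right)^l .
\]
Because $q_s\ge Q>2/\kappa$, this forces $\rho=d_t$, and then
\[
1+q_s\le4q_s\le\left(\frac{\kappa q_s}{2}\right)^2
\le\left(\frac{d_t}{d_s}\right)^{2l}.
\]
The product of these bounds over the dominant times from $\sigma$ to $n-1$
telescopes. Together with \eqref{eq telescope}, it gives
\[
1\le w_0\le A_n=w_{n-1}\prod_{s=0}^{n-2}(1+q_s)
\le P_nw_{n-1}\left(\frac{d_{n-1}}{d_\sigma}\right)^{2l}
\le\frac{P_nD_{n-1}}{d_\sigma^{\,2l}} .\qedhere
\]
\end{proof}

We can now prove the main result of this section.

\begin{prop}\label{prop slow}
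Almost every $x\in X$ is slowly recurrent.
\end{prop}

\begin{proof}
Let $x\in X$ satisfy the conclusion of Lemma \ref{lemma measure}, and suppose
that $\inf_ne^{\alpha n}d_n=0$ for some $\alpha>0$. Then there are infinitely
many $n$ such that $e^{\alpha n}d_n\le e^{\alpha j}d_j$ for all $j\le n$. Let
$n\to\infty$ along these times, and write $\sigma=\sigma(n)$. Taking $j=0$ and
$j=\sigma$ gives
\begin{equation}\label{eq record}
d_n\le e^{-\alpha n}\qquad\text{and}\qquad
d_n\le e^{-\alpha(n-\sigma)}d_\sigma .
\end{equation}
In particular $d_n\le d_\sigma$, so by \eqref{eq dominant},
\[
|x_n-x_\sigma|A(\sigma,n)\le2d_\sigma w_\sigma/Q\le\kappa D_\sigma/2 .
\]
Lemma \ref{lemma closing} with $(s,t)=(\sigma,n)$ therefore yields
\begin{equation}\label{eq no contraction}
D_n\ge\kappa D_\sigma/2 .
\end{equation}
Combining \eqref{eq record} and \eqref{eq no contraction} with Lemmas
\ref{lemma measure} and \ref{lemma dominant}(a), we find
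\[
e^{\alpha(n-\sigma)}\le\frac{d_\sigma}{d_n}
=\frac{D_\sigma}{D_n}\cdot\frac{w_n}{w_\sigma}
\le\frac2\kappa\cdot\frac{n^2A_n}{w_\sigma}\le e^{o(n)}.
\]
Hence $n-\sigma=o(n)$ and $d_\sigma\le e^{-\alpha n+o(n)}$. But then, by
\eqref{eq nonflat},
\[
\frac{D_n}{D_\sigma}\le L^{n-\sigma}d_\sigma^{\,l-1}
\le e^{-(l-1)\alpha n+o(n)}\longrightarrow0,
\]
which contradicts \eqref{eq no contraction}.
\end{proof}

\section{Known results on $S$-unimodal maps}\label{sec known}

To deduce Theorem \ref{thm main} from \eqref{eq goal} we quote two classical
theorems. The first is due to Keller \cite[Theorem 3]{Keller}; see also
\cite[Chapter V, Theorem 3.2]{dMvS}.

\begin{thm}\label{thm keller}
For an $S$-unimodal map $T$ with a non-flat critical point, $\ulya(x)$ is equal
almost everywhere to a constant $\ulya_T\in\mathbb R\cup\{-\infty\}$. This
constant is positive if and only if $T$ preserves an absolutely continuous
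probability measure of positive entropy.
\end{thm}

The second is due to Blokh and Lyubich \cite{BL}; see also
\cite[Chapter V, Theorem 1.2]{dMvS}. A \emph{periodic attractor} is a periodic
orbit whose basin has non-empty interior.

\begin{thm}\label{thm ergodic}
If an $S$-unimodal map $T$ with a non-flat critical point has no periodic
attractor, then every Borel set $G$ with $T^{-1}(G)=G$ has Lebesgue measure $0$
or $1$.
\end{thm}

\section{Proof of Theorem \ref{thm main}}\label{sec proof}

We begin with the lower bound \eqref{eq goal}.

\begin{prop}\label{prop nonnegative}
For almost every $x\in[0,1]\setminus\mathcal B$ we have $\llya(x)\ge0$.
\end{prop}

\begin{proof}
Since $Z$ is countable, Proposition \ref{prop slow} allows us to assume that
$x\in X$ is slowly recurrent. Given $\alpha>0$, there is $C>0$ with
$d_{\sigma(n)}\ge Ce^{-\alpha\sigma(n)}\ge Ce^{-\alpha n}$ for all $n\ge1$. Lemma
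\ref{lemma dominant}(b) then gives $\llya(x)\ge-2l\alpha$. Now let $\alpha\to0$.
\end{proof}

\begin{rem}
The proof of Proposition \ref{prop nonnegative} used only that $T$ is $C^1$, is
$C^2$ away from $c$, and satisfies \eqref{eq nonflat}. In particular, it needs no
condition on the Schwarzian derivative and allows neutral periodic orbits.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm main}]
Put $\lambda_T:=\ulya_T$, so that (1) is part of Theorem \ref{thm keller}. If
$x\notin Z$ lies in the basin of the orbit of a point $p$ of period $q$, then the
chain rule and the continuity of $T'$ give
\begin{equation}\label{eq basin}
\lambda(x)=\frac1q\log|(T^q)'(p)|\in\mathbb R\cup\{-\infty\}.
\end{equation}
In particular, $\lambda(x)$ exists and is negative on $\mathcal B\setminus Z$.

If $T$ has a strictly stable periodic orbit, then $\Leb(\mathcal B)>0$, and hence
$\lambda_T<0$. If it has none, then $\mathcal B=\emptyset$, and $\lambda_T\ge0$
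by Proposition \ref{prop nonnegative}. This proves (2). It remains to show that
$\lambda(x)$ exists almost everywhere.

Suppose first that $\lambda_T\le0$. The limit exists on $\mathcal B\setminus Z$
by \eqref{eq basin}. For almost every $x\notin\mathcal B$, Proposition
\ref{prop nonnegative} gives $0\le\llya(x)\le\ulya(x)=\lambda_T\le0$, so the
limit exists there too.

Suppose now that $\lambda_T>0$. Then $T$ has no periodic attractor. Indeed, the
basin of a periodic orbit with $|(T^q)'(p)|>1$ consists of the countably many
preimages of that orbit, and the basin of any other periodic orbit is a null set
by \eqref{eq basin}. Let $\mu$ be an absolutely continuous invariant probability
measure, as provided by Theorem \ref{thm keller}, and let
\[
G:=\{x\in[0,1]\setminus Z:\llya(x)=\ulya(x)\}.
\]
Since $\log|T'|$ is bounded above, its Birkhoff averages converge in
$\mathbb R\cup\{-\infty\}$ at $\mu$-almost every point. Thus $\mu(G)=1$, and so
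$\Leb(G)>0$. As $T^{-1}(G)=G$, Theorem \ref{thm ergodic} gives $\Leb(G)=1$.
\end{proof}

\end{document}
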